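\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathtools}

\title{Global structure of the overconvergent de Rham--Witt complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thrm}[equation]{Theorem}
\newtheorem*{thrm*}{Theorem}
\theoremstyle{definition}
\newtheorem{deff}[equation]{Definition}
\newtheorem{xmpl}[equation]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\hW}{\widehat{W}\Omega}
\newcommand{\dW}{W^{\dagger}\Omega}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\dO}{\Omega^{\dagger}}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\hP}{\widehat{P}}
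\newcommand{\hR}{\widehat{R}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\bA}{\overline{A}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\begin{abstract}
We describe the overconvergent de Rham--Witt complex of any smooth algebra over any ring of characteristic $p$, and more generally over any $p$-adically complete ring. Every Witt differential has a unique expansion, whose coefficients determine its Gauss norm of parameter $\eps$ up to $O(\eps)$. For a given Frobenius lift, the Monsky--Washnitzer complex has exactly one complement as a differential graded module, and this complement breaks up canonically into finite projective pieces. This extends a theorem of Mu\~noz-{}-Bertrand, which gives expansions locally over a perfect field.
\end{abstract}

\maketitle

\section*{Introduction}

The de Rham--Witt complex \cite{Ill} computes the crystalline cohomology of a smooth variety without lifting it to characteristic zero. Langer and Zink constructed a relative version, and found an explicit basis of it for polynomial rings \cite{LZ}. From this basis, Davis, Langer and Zink defined Gauss norms $\gamma_{\eps}$, and the overconvergent subcomplex $\dW$ of the elements for which one of these norms is finite \cite{DLZ}.

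This subcomplex is the counterpart of the complex $\dO$ which Monsky and Washnitzer attach to a weakly complete lift $R^{\dagger}$ of a smooth algebra \cite{MW}. A Frobenius lift relates the two through the Lazard morphism $t\colon\dO\to\dW$. Over a perfect field, Ertl and Sprang proved that $t$ is always a quasi-isomorphism \cite{ES}, completing results of \cite{DLZ} and \cite{DZB}. Their proof reduces to special affines, on which the complex is the sum of an integral part and of an acyclic fractional part. A similar decomposition is used for semistable varieties in \cite{GL}.

Much finer information was obtained by Mu\~noz-{}-Bertrand \cite[\S9]{MB}, who then applied it to overconvergent $F$-isocrystals \cite{MBiso}. Let $k$ be a finite product of perfect fields, and let $A$ be a finite free \'etale algebra over a localisation $k[X_{1},\ldots,X_{n}][1/f]$. He exhibits sets $H(q)$ and $G(q)$ such that each $x\in\dW^{q}_{A}$ is uniquely of the form:
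\begin{equation*}
x=\sum_{e\in H(q)}t(s_{e}e)+\sum_{e\in G(q)}t(s_{e})e+d\Bigl(\sum_{e\in G(q-1)}t(s_{e})e\Bigr),\qquad s_{e}\in R^{\dagger}.\tag{$*$}
\end{equation*}
The growth of the $s_{e}$ is controlled through an auxiliary polynomial ring. Without overconvergence, he also treats \'etale algebras over polynomial rings for certain other bases, endowed with what he calls a rebar cage \cite[\S4]{MB}.

In this article we remove the hypotheses on $k$, and assume only that $A$ is smooth. We compute the Gauss norm of $x$ from its coefficients, with no loss on $\eps$. We also show that there is a canonical fractional part, which is a module over $\dO$. These results do not follow from local ones by gluing: over a general base, overconvergence is not a Zariski local property (example \ref{notlocal}).

The first section recalls the Gauss norms. We work over a $p$-adically complete ring $k$, with the completed complex $\hW_{A}$. When $pk=0$, it is the usual $W\Omega_{A/k}$, and $\dW_{A}$ is the complex of \cite{DLZ} and \cite{MB}. When $pk\neq0$, we extend their definition.

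The second section is about weak completions over $W(k)$, which need be neither Noetherian nor $p$-torsion free, and about their Gauss norms $v_{\eps}$. In the third one, we choose a finite projective module $M\subset\dO$ lifting a complement of the closed forms, and we lift the Cartier isomorphism with bounds. The fourth section contains the estimates on the Lazard morphism.

The main result, theorem \ref{main}, is proved in the fifth section. Hats denote completions.

\begin{thrm*}
Let $k$ be a $p$-adically complete ring, for instance any ring of characteristic $p$, and let $A$ be any smooth $k$-algebra. Choose a smooth lift $R$ over $W(k)$, a presentation of $R$, a Frobenius lift and a module $M$ as above; all of these exist. Every $x\in\hW^{q}_{A}$ has a unique expansion:
\begin{equation*}
x=t(\omega)+\sum_{u\geq1}\bigl(V^{u}t(m_{u})+dV^{u}t(m'_{u})\bigr),\qquad\omega\in\hO^{q},\ m_{u}\in\hM^{q},\ m'_{u}\in\hM^{q-1}.
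\end{equation*}
There are $C,\eps_{0}>0$ such that $\|x\|_{\eps}\leq\gamma_{\eps}(x)\leq\|x\|_{\eps}+C\eps$ for all $x$ and all $\eps\in[0,\eps_{0}]$, where:
\begin{equation*}
\|x\|_{\eps}\coloneqq\inf_{u\geq1}\bigl\{v_{\eps}(\omega),\ u+v_{\eps/p^{u}}(m_{u}),\ u+v_{\eps/p^{u}}(m'_{u})\bigr\}.
\end{equation*}
In particular, $x$ is overconvergent if and only if $\|x\|_{\eps}>-\infty$ for some $\eps>0$.
\end{thrm*}

The error term has the best possible order (example \ref{sharp}). It is uniform in $u$ because the Cartier operator divides degrees by $p$, so that the errors made when iterating it form a geometric series.

In the sixth section, the trace of the Frobenius lift yields a decomposition which no longer involves $M$. This is theorem \ref{canonical}.

\begin{thrm*}
Let $R$ have relative dimension $n$. The Frobenius lift determines subcomplexes $L_{u}\subset\dW_{A}$ for $u\geq0$, with $L_{0}=t(\dO)$ and $L_{u}L_{w}\subset L_{u}$ for $w<u$, such that each $x\in\dW_{A}$ is uniquely a series $\sum_{u}x_{u}$ with $x_{u}\in L_{u}$. For $u\geq1$, the complex $L_{u}$ is contractible, and $L^{q}_{u}$ is projective of rank $\binom{n}{q}(p^{nu}-p^{n(u-1)})$ over the $u$-th Frobenius twist of $R^{\dagger}$. The elements with $x_{0}=0$ form the only differential graded $\dO$-submodule complementary to $L_{0}$.
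\end{thrm*}

The last section returns to explicit bases. Theorem \ref{coordinates} gives one for every \'etale $k[X_{1},\ldots,X_{n}]$-algebra, with a two-sided estimate. Over any perfect ring, the resulting expansion is $(*)$.

Several ideas come from earlier work. That the Cartier isomorphism governs the de Rham--Witt complex is due to Illusie \cite{Ill}, and it is the basis of the construction from a Frobenius lift in \cite{BLM}. Treating $t$ as a small perturbation of the Teichm\"uller map is the method of \cite[\S7]{MB}. The duality argument of the sixth section lifts the one used modulo $p$ in \cite{BTLM}, and produces a variant of Dwork's operator $\psi$.

\section*{Notations}

Rings are commutative, and complete means complete and separated. We fix a prime $p$ and a $p$-adically complete ring $k$. We put $\Lambda\coloneqq W(k)$, $B\coloneqq k[T_{1},\ldots,T_{r}]$ and $P\coloneqq\Lambda[T_{1},\ldots,T_{r}]$. For a $k$-algebra $A$, we write $\bA\coloneqq A/pA$, and $\widehat{A}$ is its $p$-adic completion.

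A statement holds \emph{for small $\eps$} if it holds for all $\eps\in[0,\eps_{0}]$, for some $\eps_{0}>0$. The value $\eps=0$ is included. The constants $\eps_{0}$ and $C$ may change from line to line. They depend on the data which have been fixed, but never on $\eps$, on the level $u$, or on the argument of the map being estimated. We write $a=b+O(\eps)$ for $b-C\eps\leq a\leq b+C\eps$.

\section{Gauss norms on the de Rham--Witt complex}

In this section, $A$ is a $k$-algebra of finite type. We use the complexes $W_{m}\Omega_{A/k}$ of \cite{LZ}, whose differential is $\Lambda$-linear, and the relations:
\begin{equation}\label{relations}
FV=p,\quad FdV=d,\quad dF=pFd,\quad Vd=pdV,\quad V(xF(y))=V(x)y.
\end{equation}
The kernel $\Fil^{i}$ of the restriction to $W_{i}\Omega_{A/k}$ is the sum of the images of $V^{i}$ and $dV^{i}$. We put:
\begin{equation*}
\cF^{j}\coloneqq\sum_{i=0}^{j}p^{j-i}\Fil^{i},\qquad\hW_{A}\coloneqq\varprojlim_{j}W_{j}\Omega_{A/k}/\cF^{j}=\varprojlim_{j}W_{j}\Omega_{A/k}/p^{j}.
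\end{equation*}
This is the limit of the continuous complexes of \cite[\S10]{BMS}. Its degree zero part is $W(\widehat{A})$, since the ideals $p^{j}W_{m}(A)$ and $W_{m}(p^{j}A)$ define the same topology \cite[\S10.1]{BMS}. If $pk=0$, then $p=V(1)$, so $\cF^{j}=\Fil^{j}$ and $\hW_{A}=W\Omega_{A/k}$.

We still write $\cF^{j}$ for the induced filtration on $\hW_{A}$. The \emph{order} $\ord(x)$ is the supremum of the $j$ such that $x\in\cF^{j}$. When $A=k$, we get a filtration $(J_{j})$ of $\Lambda$, with $\Lambda/J_{1}=\overline{k}$. The $\cF^{j}$ are differential graded ideals, and:
\begin{equation}\label{orders}
\ord(Vx)\geq\ord(x)+1,\qquad\ord(Fx)\geq\ord(x)-1.
\end{equation}
In degree zero, $F$ does not lower the order. From $V^{i}(x)V^{j}(y)=p^{i}V^{j}(F^{j-i}(x)y)$ for $i\leq j$, we get $\ord(xy)\geq\ord(x)+\ord(y)$ when $x$ and $y$ both have degree zero, and also when $x\in\Lambda$.

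For a smooth $\Lambda$-algebra $R$, put $\hO_{R}\coloneqq\varprojlim\Omega_{R/\Lambda}/J_{j}\Omega_{R/\Lambda}$ and $\hR\coloneqq\hO^{0}_{R}$. These are filtered by the kernels of the projections, which defines an order on them. The elements of $\hO_{P}$ are the series $\sum\xi_{a,I}T^{a}dT_{I}$ whose coefficients tend to zero in $\Lambda$. The weight of $T^{a}dT_{I}$ is $a+\chi_{I}$, where $\chi_{I}$ is the indicator function. Let $\tau\colon\hO_{P}\to\hW_{B}$ be the continuous morphism of differential graded $\Lambda$-algebras with $\tau(T_{i})=[T_{i}]$.

\begin{thrm}[Langer--Zink]\label{LZ}
Each $x\in\hW_{B}$ is uniquely a convergent sum of homogeneous components $x_{a}$ of weight $a\in\mathbb{N}[1/p]^{r}$, and $\ord(x)=\inf_{a}\ord(x_{a})$. Weights add under products. They are preserved by $d$, multiplied by $p$ under $F$, and divided by $p$ under $V$.

The map $\tau$ identifies $\hO_{P}$ with the part of integral weights, and preserves weights and orders. If $a$ has exact denominator $p^{u}>1$, each $x$ of weight $a$ can be written $V^{u}\tau(\alpha)+dV^{u}\tau(\beta)$, with $\alpha$ and $\beta$ of weight $p^{u}a$ and of order at least $\ord(x)-u$.
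\end{thrm}

\begin{proof}
This restates \cite[propositions 2.1, 2.5 and 2.6, theorem 2.8, corollary 2.13]{LZ}; see also \cite[\S1]{MB}. An element of weight $a$ is uniquely a finite sum of basic Witt differentials $e(\eta_{I},a,I)$ with $\eta_{I}\in\Lambda$. It lies in $\Fil^{i}$ if and only if all the $\eta_{I}$ lie in $V^{\max(i-u,0)}\Lambda$. Its order is therefore $u+\min_{I}\ord(\eta_{I})$.
\end{proof}

For $\eps\geq0$, $x\in\hW_{B}$ and $\alpha\in\hO_{P}$, we set $|a|\coloneqq\sum a_{i}$ and:
\begin{equation*}
\gamma_{\eps}(x)\coloneqq\inf_{a}\{\ord(x_{a})-\eps|a|\},\qquad v_{\eps}(\alpha)\coloneqq\gamma_{\eps}(\tau\alpha).
\end{equation*}
Thus $\gamma_{0}=\ord$, the function $\eps\mapsto\gamma_{\eps}(x)$ is nonincreasing and concave, and the sets $\{\gamma_{\eps}\geq c\}$ are closed subgroups. Moreover:
\begin{equation}\label{gammaV}
\gamma_{\eps}(dx)\geq\gamma_{\eps}(x),\qquad\gamma_{\eps}(V^{u}x)\geq u+\gamma_{\eps/p^{u}}(x).
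\end{equation}
We have $\gamma_{\eps}(xy)\geq\gamma_{\eps}(x)+\gamma_{\eps}(y)$ when $x$ and $y$ both have degree zero, and also when $x$ is in the image of $\tau$.

\begin{deff}
Given a surjection $B\to A$ and $x\in\hW_{A}$, the \textbf{Gauss norm} $\gamma_{\eps}(x)$ is the supremum of $\gamma_{\eps}$ on the preimages of $x$ in $\hW_{B}$. We let $\dW_{A}$ be the set of the $x$ with $\gamma_{\eps}(x)>-\infty$ for some $\eps>0$.
\end{deff}

The surjection $\hW_{B}\to\hW_{A}$ maps $\cF^{j}$ onto $\cF^{j}$, so we still have $\gamma_{0}=\ord$. If $f\in B$ has degree at most $D$, the weights of $[f]$ satisfy $|a|\leq D$, by homogeneity of the Witt addition polynomials. By theorem \ref{LZ}, a morphism $h$ of polynomial rings given by polynomials of degree at most $D\geq1$ thus satisfies $\gamma_{\eps/D}(hx)\geq\gamma_{\eps}(x)$. Hence $\dW_{A}$ does not depend on the presentation.

When $pk=0$, these are the Gauss norms of \cite{DLZ}. The maps $\zeta_{\eps}$ of \cite[\S5]{MB} satisfy $\gamma_{\eps}\leq\zeta_{\eps}\leq2r\gamma_{\eps/2r}$ for $r\geq1$, so they define the same complex.

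\section{Weakly complete lifts}

From now on, $A$ is a smooth $k$-algebra. We fix a smooth $\Lambda$-algebra $R$ with $R\otimes_{\Lambda}k=A$, which exists by \cite[07M8]{Stacks}, and a surjection $P\to R$. The latter induces a surjection $B\to A$, with which we compute $\gamma_{\eps}$. We write $\hO\coloneqq\hO_{R}$ and $\bO\coloneqq\Omega_{\bA/\overline{k}}$.

On $\hO$, we define $v_{\eps}$ as the supremum over the preimages in $\hO_{P}$; again $v_{0}=\ord$. We denote by $P^{\dagger}\subset\hP$, $R^{\dagger}\subset\hR$ and $\dO\subset\hO$ the sets of elements with $v_{\eps}>-\infty$ for some $\eps>0$. As $\Omega_{R/\Lambda}$ is projective, $\dO=R^{\dagger}\otimes_{R}\Omega_{R/\Lambda}$. Over a perfect field, these are the objects of \cite{MW}. By concavity, for each fixed $f\in P^{\dagger}$ of order at least $j$ and for small $\eps$:
\begin{equation}\label{concave}
v_{\eps}(f)\geq j-C\eps.
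\end{equation}

\begin{lemm}\label{hensel}
Let $K$ be the kernel of $R^{\dagger}\to\bA$. The pair $(R^{\dagger},K)$ is henselian.
\end{lemm}

\begin{proof}
By Gabber's criterion \cite[09XI]{Stacks}, we must show that $1+K$ consists of units, and that each equation $Y^{l}(Y-1)+\sum_{i=0}^{l}a_{i}Y^{i}=0$ with $a_{i}\in K$ has a root in $1+K$.

An element of $K$ has a preimage in $P^{\dagger}$ of positive order, since any preimage can be corrected by a polynomial in $\ker(P\to R)$. By \eqref{concave}, we can thus lift the $a_{i}$ so that $v_{\eps}(a_{i})\geq\frac12$ for some $\eps>0$. The set $\{Y\in\hP\mid v_{\eps}(Y-1)\geq\frac12\}$ is closed, and is a group under multiplication. This gives the first assertion. The map $Y\mapsto1-\sum a_{i}Y^{i-l}$ is a contraction of this set for the order, and its fixed point gives the root.
\end{proof}

We shall use two standard facts about a henselian pair $(S,I)$. Finite projective $S/I$-modules lift to $S$, and morphisms from a smooth algebra to $S/I$ lift to $S$ \cite[0D4A, 07M7 and 09XI]{Stacks}.

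\begin{deff}
A \textbf{Frobenius lift} is a continuous $\delta$-structure \cite{Joy} on $\hR$, compatible with the one of $\Lambda$, such that $\delta(R)\subset R^{\dagger}$. We write $F(f)\coloneqq f^{p}+p\delta(f)$.
\end{deff}

When $k$ is perfect, $R^{\dagger}$ has no $p$-torsion, and every lift $F\colon R^{\dagger}\to R^{\dagger}$ of the Frobenius endomorphism is of this form.

\begin{lemm}\label{existence}
Frobenius lifts exist. If $X_{1},\ldots,X_{n}\in R$ induce an \'etale morphism $k[X_{1},\ldots,X_{n}]\to A$, there is one with $\delta(X_{i})=0$ for all $i$.
\end{lemm}

\begin{proof}
Let $I$ be the kernel of $W_{2}(R^{\dagger})\to R^{\dagger}$. The map $V(f)\mapsto pf$ is a surjection of nonunital rings from $I$ onto $pR^{\dagger}\subset K$, and its kernel has square zero. By Gabber's criterion, being henselian is a property of the ideal as a nonunital ring. It passes to smaller ideals and to nilpotent extensions. So $(W_{2}(R^{\dagger}),I)$ is henselian.

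View $W_{2}(R^{\dagger})$ as a $\Lambda$-algebra through $\xi\mapsto(\xi,\delta\xi)$. The map $R\to R^{\dagger}$ then lifts to a morphism of $\Lambda$-algebras $f\mapsto(f,\delta f)$. The identities $\delta(V\xi)=\xi-p^{p-2}V(\xi^{p})$ and $\delta(p\xi)=F\xi-p^{p-1}\xi^{p}$ give $\delta(J_{j+1})\subset J_{j}$, so $\delta$ extends to $\hR$ by continuity.

In the presence of coordinates, $R[1/f]$ is \'etale over $\Lambda[X_{1},\ldots,X_{n}]$ for some $f\in1+J_{1}R$, and $f$ is invertible in $R^{\dagger}$. We apply the same argument to this algebra, sending $X_{i}$ to $(X_{i},0)$.
\end{proof}

Let $E$ be a finite projective $R^{\dagger}$-module, and put $\widehat{E}\coloneqq E\otimes_{R^{\dagger}}\hR$. A choice of generators gives a surjection $\hP^{l}\to\widehat{E}$, and $E$ is the image of $(P^{\dagger})^{l}$. On $\hP^{l}$, we let $v_{\eps}$ be the minimum over the coordinates. The next definition will allow us to form infinite sums before passing to a quotient.

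\begin{deff}
An additive map $\widehat{E}_{1}\to\widehat{E}_{2}$ is \textbf{tame} if it lifts to an additive map $h\colon\hP^{l_{1}}\to\hP^{l_{2}}$ such that $v_{\eps}(hx)\geq v_{\eps}(x)-C\eps$ for small $\eps$.
\end{deff}

A tame map does not lower the order, and sends $E_{1}$ into $E_{2}$. Sums and composites of tame maps are tame, and so is $d\colon\hR\to\hO^{1}$.

\begin{lemm}\label{tame}
The completion of an $R^{\dagger}$-linear map is tame. In particular, tameness does not depend on the generators. If $h$ is a tame endomorphism, then $1+ph$ is bijective and its inverse is tame.
\end{lemm}

\begin{proof}
A linear map lifts to a matrix over $P^{\dagger}$, and we apply \eqref{concave} to its entries. If $h$ also denotes a lift as in the definition, then $ph$ raises the order, and does not lower $v_{\eps}$ for small $\eps$. So $\sum_{i}(-ph)^{i}$ converges, does not lower $v_{\eps}$, and lifts an inverse of $1+ph$.
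\end{proof}

\section{The Cartier decomposition of a lift}

We fix a Frobenius lift for the rest of the article, and preimages $g_{i}\in P^{\dagger}$ of the $\delta(T_{i})$. Setting $\delta(T_{i})=g_{i}$ makes $\hP\to\hR$ a morphism of $\delta$-rings.

By the axioms of $\delta$-rings, $f\mapsto f^{p-1}df+d\delta(f)$ is a derivation along $F$ which vanishes on $\Lambda$. So $F$ extends to a continuous endomorphism of the graded ring $\hO$, with:
\begin{equation}\label{Fd}
F(df)=f^{p-1}df+d\delta(f).
\end{equation}
It does not lower the order, and satisfies $dF=pFd$.

Let $R^{(u)}\coloneqq R\otimes_{\Lambda,F^{u}}\Lambda$, with the presentation and the Frobenius lift obtained by base change. A prime on $R$, $\bA$, $K$ or $\Omega$ refers to the case $u=1$. We have continuous maps:
\begin{equation*}
\sF,\sV\colon\hO'\to\hO,\qquad\sF(\omega\otimes\xi)=\xi F(\omega),\qquad\sV(\omega\otimes\xi)=V(\xi)\omega.
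\end{equation*}
The second one is well defined by \eqref{relations}. It lifts to the endomorphism of $\hO_{P}$ which applies $V$ to the coefficients, and this lift raises $v_{\eps}$ by at least $1$.

We write $\Phi\colon\hR'\to\hR$ for $\sF$ in degree zero. Modulo $J_{1}$, it is the relative Frobenius $\bA'\to\bA$. It lifts to the $\Lambda$-linear substitution $\Phi(T_{i})=T_{i}^{p}+pg_{i}$ on $\hP$. Composing the corresponding maps of the successive twists gives $\Phi^{u}\colon\hR^{(u)}\to\hR$, and likewise $\sF^{u}$.

\begin{lemm}\label{projective}
The map $\Sigma\colon\hP^{l}\to\hO_{P}$ given by $(f_{a,I})\mapsto\sum\Phi(f_{a,I})T^{a}dT_{I}$, where $0\leq a_{i}<p$, is bijective. For small $\eps$:
\begin{equation*}
v_{\eps}(f)-r\eps\leq v_{\eps/p}(\Sigma f)\leq v_{\eps}(f).
\end{equation*}
Through $\Phi$, the ring $R^{\dagger}$ is a finite projective $R'^{\dagger}$-module, and its base change to $R'/J_{j}R'$ is $R/J_{j}R$.
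\end{lemm}

\begin{proof}
The first assertion is clear for the map $\Sigma_{0}$ defined by the substitution $T_{i}\mapsto T_{i}^{p}$. For small $\eps$ we have $v_{\eps/p}(pg_{i})\geq\frac12$. Expanding monomials then gives $v_{\eps/p}(\Sigma f-\Sigma_{0}f)\geq v_{\eps/p}(\Sigma_{0}f)+\frac12$. So $\Sigma\Sigma_{0}^{-1}$ is inverted by a geometric series, and preserves $v_{\eps/p}$.

It follows that $R^{\dagger}$ is a finite $R'^{\dagger}$-module. Applying the assertion to preimages of positive order, we also get $K=\Phi(K')R^{\dagger}$. The $\bA'$-module $\bA$ is finite projective. By lemma \ref{hensel}, there is a finite projective $R'^{\dagger}$-module $E$ with a map $E\to R^{\dagger}$ which is bijective modulo $K'$. This map is onto by Nakayama's lemma.

The map $E\otimes R'/J_{j}R'\to R/J_{j}R$ is a map of flat $\Lambda/J_{j}$-modules, and is bijective modulo the nilpotent ideal $J_{1}/J_{j}$. It is thus bijective. As $E$ embeds in $\widehat{E}$, the map $E\to R^{\dagger}$ is injective.
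\end{proof}

Hence $\dO$ is a finite projective $R'^{\dagger}$-module with completion $\hO$. To test tameness for this structure, we may use $(\hO_{P},v_{\eps/p})$ in place of $(\hP^{l},v_{\eps})$.

\begin{deff}
A \textbf{Cartier complement} is a graded direct summand $M$ of the $R'^{\dagger}$-module $\dO$, whose reduction $\overline{M}\subset\bO$ is a complement of the closed forms.
\end{deff}

\begin{prop}\label{cartier}
Cartier complements exist. For each of them, the map:
\begin{equation*}
\hO'^{q}\oplus\hM^{q}\oplus\hM^{q-1}\to\hO^{q},\qquad(\eta,m,m')\mapsto\sF(\eta)+m+dm'
\end{equation*}
is bijective, and its inverse $(\psi,\mu,\mu')$ is tame over $R'^{\dagger}$.
\end{prop}

\begin{proof}
By \eqref{Fd}, the reduction of $\sF$ induces the inverse Cartier operator $\bO'^{q}\to H^{q}(\bO)$, which is bijective \cite[theorem 7.2]{Katz}. So $\bO$ is a bounded complex of finite projective $\bA'$-modules with projective cohomology, and it splits. The closed forms thus have a complement $\overline{M}$. By lemma \ref{hensel}, it lifts to a finite projective module mapping to $\dO$. This map is split injective, because $K'$ lies in the Jacobson radical.

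Now let $M$ be any Cartier complement, so that the map of the statement is bijective modulo $J_{1}$. Choose elements $e_{i}\in M^{q-1}$ and linear forms $e_{i}^{*}$ with $m'=\sum_{i}\Phi(e_{i}^{*}m')e_{i}$ for all $m'$. Then:
\begin{equation*}
dm'=\sum_{i}\Phi(e_{i}^{*}m')\,de_{i}+p\sum_{i}\sF\bigl(d(e_{i}^{*}m')\bigr)e_{i}.
\end{equation*}
Our map is therefore $\ell+ph$, where $\ell$ is the completion of an $R'^{\dagger}$-linear map and $h$ is tame. That linear map is bijective modulo $K'$, hence bijective. We conclude with lemma \ref{tame}.
\end{proof}

Put $\rho\coloneqq\sV\psi$. By the proposition, the endomorphisms $\rho$, $\mu$ and $\mu'$ of $\hO$ have additive lifts to $\hO_{P}$, denoted by the same letters, such that for small $\eps$:
\begin{equation}\label{rho}
v_{\eps}(\rho\alpha)\geq1+v_{\eps/p}(\alpha)-C\eps,\qquad v_{\eps}(\mu\alpha),\ v_{\eps}(\mu'\alpha)\geq v_{\eps}(\alpha)-C\eps.
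\end{equation}

\section{The Lazard morphism}

By Joyal's adjunction \cite[th\'eor\`eme 4]{Joy}, the projection $\hR\to\widehat{A}$ lifts uniquely to a morphism of $\delta$-rings $\hR\to W(\widehat{A})$. This lift is $\Lambda$-linear by uniqueness. It is continuous, because the Witt components of the image of $f$ are polynomials in the $\delta^{i}(f)$. It thus extends to a continuous morphism of differential graded $\Lambda$-algebras, the \emph{Lazard morphism}:
\begin{equation*}
t\colon\hO\to\hW_{A}.
\end{equation*}
It is lifted by the morphism $t\colon\hO_{P}\to\hW_{B}$ which is defined in the same way.

\begin{lemm}\label{commute}
We have $tF=Ft$ and $Vt\sF=t\sV$.
\end{lemm}

\begin{proof}
For the first equality, it is enough to prove \eqref{Fd} in $W_{m}\Omega_{A/k}$ for $f\in W_{m+1}(A)$. By functoriality, we may take for $f$ the universal Witt vector over a polynomial ring over $\mathbb{Z}_{(p)}$. In that case the complex has no $p$-torsion, by the basis of Langer and Zink, and the identity multiplied by $p$ is $d(Ff)=pF(df)$. The second equality follows, since $V(\xi Ft(\omega))=V(\xi)t(\omega)$.
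\end{proof}

\begin{lemm}\label{strict}
For all $\omega\in\hO$, we have $\ord(t\omega)=\ord(\omega)$.
\end{lemm}

\begin{proof}
Put $Q_{j}\coloneqq J_{j}/J_{j+1}$. By flatness, the $j$-th graded piece of $\hO$ is $Q_{j}\otimes_{\overline{k}}\bO$. We have $\hW_{A}/\cF^{1}=\bO$, and $t$ induces the identity of $\bO$. So we must show that multiplication gives an injection:
\begin{equation*}
Q_{j}\otimes_{\overline{k}}\bO\to W_{j+1}\Omega_{A/k}/\cF^{j+1}.
\end{equation*}
This map does not involve $t$. It is $W_{j+1}(A)$-linear and natural in $A$. It is injective for polynomial rings by theorem \ref{LZ}.

If $A_{0}\to A$ is \'etale, then $W_{j+1}(A_{0})\to W_{j+1}(A)$ is \'etale, and base change along it turns $W_{i}\Omega_{A_{0}/k}$ into $W_{i}\Omega_{A/k}$ for $i\leq j+1$; see \cite[proposition 1.7 and appendix]{LZ} and \cite[theorem 10.4 and lemma 10.8]{BMS}. The map for $A$ is thus a flat base change of the map for $A_{0}$. This settles the case where $A$ has \'etale coordinates. In general, $\operatorname{Spec}(A)$ is covered by principal opens having such coordinates, and the source injects into the product of its localisations.
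\end{proof}

Over a perfect field, the overconvergence of $t$ is proved in \cite{DLZ}, and the degree zero case of the next estimate in \cite[\S7]{MB}. Ghost components are not available in the presence of $p$-torsion, so we use a fixed point argument.

\begin{prop}\label{lazard}
Let $z_{i}\coloneqq t(T_{i})-[T_{i}]\in W(\widehat{B})$. For small $\eps$, we have $\gamma_{\eps}(z_{i})\geq\frac12$ and:
\begin{equation*}
\forall\alpha\in\hO_{P},\quad\gamma_{\eps}(t\alpha-\tau\alpha)\geq v_{\eps}(\alpha)+\tfrac12.
\end{equation*}
In particular, $\gamma_{\eps}(t\alpha)\geq v_{\eps}(\alpha)$.
\end{prop}

\begin{proof}
Write $z_{i}=V(y_{i})$, and consider the integers $c_{j}\coloneqq\binom{p}{j}p^{j-2}$ for $1\leq j\leq p$. In any ring of Witt vectors we have $\delta([f]+Vy)=y-\sum_{j}c_{j}[f]^{p-j}V(y^{j})$, as one checks in the torsion free case using $(Vy)^{j}=p^{j-1}V(y^{j})$. Since $t$ commutes with $\delta$, the tuple $y=(y_{i})$ satisfies:
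\begin{equation*}
y_{i}=g_{i}\bigl([T_{1}]+Vy_{1},\ldots,[T_{r}]+Vy_{r}\bigr)+\sum_{j=1}^{p}c_{j}[T_{i}]^{p-j}V(y_{i}^{j}).
\end{equation*}
The right-hand side is a contraction of $W(\widehat{B})^{r}$ for the order.

Choose $0<\eps_{1}\leq p^{-2}$ with $v_{\eps_{1}}(g_{i})\geq-1/p$ for all $i$. Consider the closed set of the tuples with $\gamma_{\eps_{1}}(y_{i})\geq-1/p$ for all $i$. On this set, \eqref{gammaV} gives $\gamma_{\eps_{1}}(V(y_{i}^{j}))\geq1-j/p\geq0$. The first term above then has norm at least $v_{\eps_{1}}(g_{i})$, and the second one at least $-p\eps_{1}$. So the set is stable, and contains the fixed point. This shows that $\gamma_{\eps_{1}}(z_{i})\geq1-1/p\geq\frac12$.

For the second estimate, we may assume that $\alpha=T^{a}dT_{I}$. Then $t\alpha-\tau\alpha$ is an integral combination of terms $\tau(\alpha')Z$. Here $\alpha'$ is a monomial form of total weight at most that of $\alpha$, and $Z$ is a nonempty product of at most $r+1$ factors, each of which is a nonconstant monomial in the $z_{i}$ or one of the $dz_{i}$. All these factors have $\gamma_{\eps_{1}}\geq\frac12$. A nonzero homogeneous component of one of them thus has some order $j\geq1$, and total weight at most $j/\eps_{1}$.

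In a product of such components, let $j$ be the largest order. The product has order at least $j$, and total weight at most $(r+1)j/\eps_{1}$. So $\gamma_{\eps}(Z)\geq\frac12$ for $\eps\leq\eps_{1}/(2r+2)$.
\end{proof}

\section{The global structure theorem}

In this section we fix a Cartier complement $M$. For $\alpha$ in $\hO_{P}$ or in $\hO$, we put:
\begin{equation*}
v_{\eps,u}(\alpha)\coloneqq u+v_{\eps/p^{u}}(\alpha).
\end{equation*}
We begin with expansions which are not unique.

\begin{lemm}\label{generation}
The following holds for small $\eps$. Let $c\in\mathbb{R}$, and let $x\in\hW^{q}_{B}$ satisfy $\gamma_{\eps}(x)\geq c$. There are $\alpha_{u}\in\hO^{q}_{P}$ and $\beta_{u}\in\hO^{q-1}_{P}$ such that:
\begin{equation*}
x=\sum_{u\geq0}\bigl(V^{u}t(\alpha_{u})+dV^{u}t(\beta_{u})\bigr),\qquad v_{\eps,u}(\alpha_{u}),\ v_{\eps,u}(\beta_{u})\geq c.
\end{equation*}
\end{lemm}

\begin{proof}
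With $\tau$ in place of $t$, this follows from theorem \ref{LZ} by grouping the weights according to their denominator. By \eqref{gammaV} and proposition \ref{lazard}, replacing $\tau$ with $t$ creates an error with $\gamma_{\eps}\geq c+\frac12$. We expand this error in the same way, and repeat. The $i$-th correction to $\alpha_{u}$ or $\beta_{u}$ has $v_{\eps,u}\geq c+i/2$. These corrections can thus be summed, and the errors tend to zero.
\end{proof}

\begin{thrm}\label{main}
For every $q$, the formula:
\begin{equation}\label{expansion}
x=t(\omega)+\sum_{u\geq1}\bigl(V^{u}t(m_{u})+dV^{u}t(m'_{u})\bigr)
\end{equation}
defines a bijection $\hO^{q}\times\prod_{u\geq1}(\hM^{q}\times\hM^{q-1})\to\hW^{q}_{A}$. Put:
\begin{equation*}
\|x\|_{\eps}\coloneqq\inf_{u\geq1}\{v_{\eps}(\omega),\ v_{\eps,u}(m_{u}),\ v_{\eps,u}(m'_{u})\}.
\end{equation*}
There are $C,\eps_{0}>0$ such that, for all $x$ and all $\eps\in[0,\eps_{0}]$:
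\begin{equation}\label{estimate}
\|x\|_{\eps}\leq\gamma_{\eps}(x)\leq\|x\|_{\eps}+C\eps.
\end{equation}
In particular, $\ord(x)=\|x\|_{0}$. Moreover, $x\in\dW_{A}$ if and only if $\|x\|_{\eps}>-\infty$ for some $\eps>0$, and in that case $\omega\in\dO$ and $m_{u},m'_{u}\in M$.
\end{thrm}

\begin{proof}
The series always converges, by \eqref{orders}.

We first prove injectivity. Take a nonzero family of coefficients, and let $j$ be the minimum of $\ord(\omega)$, of the $u+\ord(m_{u})$ and of the $u+\ord(m'_{u})$. Let $w\leq j$ be the largest level $u$ at which it is attained, $\omega$ having level $0$. Assume that $x=0$. The sum $x'$ of the terms of level at most $w$ then lies in $\cF^{j+1}$. If $w=0$, this contradicts lemma \ref{strict}. Otherwise, \eqref{relations} and lemma \ref{commute} give:
\begin{align*}
F^{w}(x')&=t\Bigl(F^{w}\omega+\sum_{u=1}^{w}\bigl(p^{u}F^{w-u}m_{u}+F^{w-u}dm'_{u}\bigr)\Bigr),\\
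F^{w}(dx')&=t\Bigl(F^{w}d\omega+\sum_{u=1}^{w}F^{w-u}dm_{u}\Bigr).
\end{align*}
The left-hand sides have order greater than $j-w$, by \eqref{orders}. Since $F$ does not lower the order on $\hO$, so do all the terms on the right, except possibly $dm'_{w}$ and $dm_{w}$. By lemma \ref{strict}, these two also have order greater than $j-w$. The same then holds for $m'_{w}=\mu'(dm'_{w})$ and $m_{w}=\mu'(dm_{w})$. This contradicts the choice of $w$.

We now prove surjectivity and the upper bound together. Each $\alpha\in\hO$ equals $\sF\psi\alpha+\mu\alpha+d\mu'\alpha$. So lemma \ref{commute} and the relation $Vd=pdV$ give, for $u\geq1$:
\begin{equation}\label{reduction}
V^{u}t(\alpha)=V^{u-1}t(\rho\alpha)+V^{u}t(\mu\alpha)+dV^{u}t(p^{u}\mu'\alpha).
\end{equation}
On $\hO_{P}$, the first inequality of \eqref{rho} with parameter $\eps/p^{u-1}$ reads:
\begin{equation*}
v_{\eps,u-1}(\rho\alpha)\geq v_{\eps,u}(\alpha)-C\eps/p^{u-1}.
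\end{equation*}
Summing the errors, we find for all $w\geq u\geq0$:
\begin{equation}\label{geometric}
v_{\eps,u}(\rho^{w-u}\alpha)\geq v_{\eps,w}(\alpha)-2C\eps.
\end{equation}

Let $x\in\hW^{q}_{A}$, let $\eps$ be small, and let $c<\gamma_{\eps}(x)$ be real. Such a $c$ always exists when $\eps=0$. Apply lemma \ref{generation} to a preimage of $x$ of norm at least $c$. Since $\rho$ raises the order, we can define in $\hO_{P}$:
\begin{equation*}
\alpha_{u}^{*}\coloneqq\sum_{w\geq u}\rho^{w-u}\alpha_{w},\qquad\beta_{u}^{*}\coloneqq\sum_{w\geq u}\rho^{w-u}\beta_{w}.
\end{equation*}
By \eqref{geometric}, both have $v_{\eps,u}\geq c-2C\eps$. We have $\alpha_{u}=\alpha_{u}^{*}-\rho\alpha_{u+1}^{*}$, and likewise for $\beta$. Applying \eqref{reduction} to the images of $\alpha_{u}^{*}$ and $\beta_{u}^{*}$, and summing over $u$, we obtain \eqref{expansion} with coefficients the images of:
\begin{equation*}
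\omega=\alpha_{0}^{*}+d\beta_{0}^{*},\qquad m_{u}=\mu\alpha_{u}^{*},\qquad m'_{u}=p^{u}\mu'\alpha_{u}^{*}+\mu\beta_{u}^{*}.
\end{equation*}
This proves surjectivity, and \eqref{rho} gives $\|x\|_{\eps}\geq c-3C\eps$. By injectivity, the coefficients do not depend on the choices made. Letting $c$ tend to $\gamma_{\eps}(x)$ yields the upper bound.

For the lower bound, let $c<\|x\|_{\eps}$. Lift each coefficient of level $u$ to an element of $\hO_{P}$ with $v_{\eps,u}\geq c$. The corresponding series in $\hW_{B}$ is a preimage of $x$. Its norm is at least $c$, by \eqref{gammaV} and proposition \ref{lazard}.

The last assertion follows because both norms are nonincreasing in $\eps$, and because $\hM\cap\dO=M$.
\end{proof}

\begin{xmpl}\label{sharp}
The term $C\eps$ cannot be replaced with $o(\eps)$. Take $k=\mathbb{F}_{p}$, $R=\mathbb{Z}_{p}[X]$ and $\delta(X)=0$, with the presentation $T_{1}\mapsto X$, $T_{2}\mapsto X^{p}$. The element $x=t(pX)=V[X^{p}]$ has $\|x\|_{\eps}=1-\eps$, whereas $\gamma_{\eps}(x)\geq\gamma_{\eps}(V[T_{2}])=1-\eps/p$.

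Smoothness cannot be dropped either. For $R=\mathbb{Z}_{p}[X]/(X^{2})$ and $\delta(X)=0$, we have $t(pX)=0$.
\end{xmpl}

\begin{xmpl}\label{notlocal}
Let $k=\prod_{l\geq1}\mathbb{F}_{p}[g]/(g^{l})$, with idempotents $c_{l}$, and let $A=k[X]$. Put:
\begin{equation*}
f_{l}\coloneqq c_{l}\sum_{i<l}(gX)^{i},\qquad x\coloneqq\sum_{u\geq0}V^{u}[f_{p^{2u}}]\in W(A).
\end{equation*}
Projecting to the factor $l=p^{2u}$ shows that $\gamma_{\eps}(x)\leq u-\eps(p^{2u}-1)/p^{u}$ for every $u$. So $x$ is not overconvergent. Yet $x$ vanishes where $g$ is invertible. Where $1-gX$ has an inverse $Y$, it equals $\sum_{u}V^{u}[c_{p^{2u}}Y]$, which is overconvergent. These two opens cover $\operatorname{Spec}(A)$.
\end{xmpl}

\section{The canonical fractional part}

In this section, $R$ has constant relative dimension $n$ over $\Lambda$. In general it is a finite product of such algebras.

We shall use the trace of differential forms; see \cite{Gar} and \cite[0FK6, \emph{Trace maps on de Rham complexes}]{Stacks}. A finite syntomic morphism of $\Lambda$-algebras $S'\to S$ has a trace $\Theta\colon\Omega_{S/\Lambda}\to\Omega_{S'/\Lambda}$. It is an $\Omega_{S'/\Lambda}$-linear morphism of complexes, it is the usual trace in degree zero, and it is compatible with base change on $S'$.

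The morphism $\Phi\colon R'^{\dagger}\to R^{\dagger}$ is finite locally free of rank $p^{n}$, by lemma \ref{projective}. Its fibres over closed points are fibres of the relative Frobenius of $\bA$, hence local complete intersections. It is thus syntomic. By compatibility with the base changes to $R'/J_{j}R'$, its trace passes to the separated quotients, and gives $\Theta\colon\dO\to\Omega'^{\dagger}$. We define:
\begin{equation*}
N^{q}\coloneqq\{\omega\in\Omega^{\dagger,q}\mid\forall\eta\in\Omega'^{\dagger,n-q},\ \Theta(\omega\,\sF(\eta))=0\}.
\end{equation*}

\begin{prop}\label{trace}
The graded module $N$ is stable under $d$ and under multiplication by $\sF(\Omega'^{\dagger})$. We have $\dO=\sF(\Omega'^{\dagger})\oplus N$, and there is a Cartier complement $M$ with $N=M\oplus dM$.
\end{prop}

\begin{proof}
Stability under multiplication is clear. Let $\omega\in N^{q}$ and $\eta\in\Omega'^{\dagger,n-q-1}$. The pullback by $\Phi$ of a form $\theta$ of degree one is $p\sF(\theta)$, so that $\Theta(\omega\,\sF\eta)\theta=p\Theta(\omega\,\sF(\eta\theta))=0$. The exterior product is a perfect pairing, so $\Theta(\omega\,\sF\eta)=0$. Hence:
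\begin{equation*}
\Theta(d\omega\,\sF\eta)=d\Theta(\omega\,\sF\eta)-(-1)^{q}p\,\Theta(\omega\,\sF d\eta)=0,
\end{equation*}
which shows that $d\omega\in N$.

In degree $n$, the map $\Theta\sF$ is multiplication by some $\lambda\in R'^{\dagger}$. As $p^{n}\sF$ is the pullback by $\Phi$ in this degree, $p^{n}(\lambda-1)=0$. For each morphism from $k$ to a perfect field $\kappa$ of characteristic $p$, the completion of $R'\otimes_{\Lambda}W(\kappa)$ has no $p$-torsion, so $\lambda$ maps to $1$ in it. Therefore $\lambda$ vanishes at no point of $\operatorname{Spec}(\bA')$, and it is a unit by lemma \ref{hensel}. The formula $\psi_{0}(\omega)\eta=\lambda^{-1}\Theta(\omega\,\sF\eta)$, for $\eta$ of complementary degree, now defines a linear retraction $\psi_{0}$ of $\sF$ with kernel $N$.

Modulo $K'$, this is a decomposition of complexes of finite projective modules. By the Cartier isomorphism, $\overline{N}$ is acyclic. So $\overline{N}=\overline{M}\oplus d\overline{M}$ for a complement $\overline{M}$ of the closed forms. Lift $\overline{M}$ to a direct summand $M$ of $N$. Then $M+dM\subset N$, and proposition \ref{cartier} gives $\dO=\sF(\Omega'^{\dagger})\oplus M\oplus dM$. This forces $N=M\oplus dM$.
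\end{proof}

The following subcomplexes of $\dW_{A}$ depend only on $R$ and on the Frobenius lift:
\begin{equation*}
L_{0}\coloneqq t(\dO),\qquad L_{u}\coloneqq V^{u}t(N)+dV^{u}t(N)\quad(u\geq1).
\end{equation*}

\begin{thrm}\label{canonical}
The complexes $L_{u}$ have the following properties.
\begin{enumerate}
\item Each $x\in\dW_{A}$ is uniquely a series $\sum_{u\geq0}x_{u}$ with $x_{u}\in L_{u}$. For any such series, overconvergent or not, $\gamma_{\eps}(x)=\inf_{u}\gamma_{\eps}(x_{u})+O(\eps)$ for small $\eps$.
\item We have $L_{u}L_{w}\subset L_{u}$ for $w<u$, and $L_{u}L_{u}\subset L_{0}+\cdots+L_{u}$.
\item For $u\geq1$, the action of $R^{\dagger}$ on $L_{u}^{q}$ through $t$ extends to $R^{(u)\dagger}$. It makes $L_{u}^{q}$ a finite projective module of rank $\binom{n}{q}(p^{nu}-p^{n(u-1)})$.
\item The $L_{u}$ for $u\geq1$, and $L_{+}\coloneqq\{x\in\dW_{A}\mid x_{0}=0\}$, are contractible complexes of $\Lambda$-modules.
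\item The complex $L_{+}$ is the unique differential graded $\dO$-submodule of $\dW_{A}$ which is a complement of $L_{0}$.
\end{enumerate}
\end{thrm}

\begin{proof}
Take $M$ as in proposition \ref{trace}. Since $V^{u}d=p^{u}dV^{u}$, we have $L_{u}=V^{u}t(M)+dV^{u}t(M)$. So theorem \ref{main}, applied to $x$ and to each $x_{u}$, gives (1). The map sending $V^{u}t(m)+dV^{u}t(m')$ to $V^{u}t(m')$ is a $\Lambda$-linear contracting homotopy of $L_{u}$. Applied level by level, it does not lower $\|\cdot\|_{\eps}$. This gives (4).

Let $y\in L_{w}$ and $\nu\in N$. We have:
\begin{equation*}
V^{u}t(\nu)\,y=V^{u}\bigl(t(\nu)F^{u}y\bigr),\qquad dV^{u}t(\nu)\,y=d\bigl(V^{u}t(\nu)\,y\bigr)\pm V^{u}t(\nu)\,dy.
\end{equation*}
By \eqref{relations}, $F^{w}y\in t(\dO)$. If $w<u$, then $F^{u}y\in t\sF(\Omega'^{\dagger})$, and both products lie in $L_{u}$ by proposition \ref{trace}. If $w=u$, they lie in $V^{u}t(\dO)+dV^{u}t(\dO)$, which is contained in $L_{0}+\cdots+L_{u}$ by \eqref{reduction}. This proves (2).

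For (3), put $E^{q}\coloneqq N^{q}\oplus N^{q-1}$ and $D(y,z)\coloneqq(dy,-p^{u}y-dz)$. The complex $E$ is acyclic, because $N$ is. For $s\in R^{(u)\dagger}$, write $\sigma\coloneqq\Phi^{u}(s)$ and $\theta\coloneqq\sF^{u}(ds)$, and set:
\begin{equation*}
s\cdot(y,z)\coloneqq(\sigma y-\theta z,\ \sigma z).
\end{equation*}
This is a module structure by the Leibniz rule. The map $D$ is linear for it, because $d\sigma=p^{u}\theta$ and $d\theta=0$. By lemma \ref{projective} applied to the successive twists, $N^{q}$ is projective over $R^{(u)\dagger}$ of the rank stated in (3). The module $E^{q}$ is an extension of $N^{q-1}$ by $N^{q}$, so $E$ is a bounded acyclic complex of finite projective modules. It follows that $E^{q}/DE^{q-1}$ is projective, and by induction on $q$ that it has the same rank as $N^{q}$.

The surjection $E^{q}\to L_{u}^{q}$ given by $(y,z)\mapsto V^{u}t(y)+dV^{u}t(z)$ is $R^{\dagger}$-linear and kills $DE^{q-1}$, by \eqref{relations}. Every class modulo $DE^{q-1}$ has a representative in $M^{q}\oplus M^{q-1}$, on which the map is injective by theorem \ref{main}. So $L_{u}^{q}\cong E^{q}/DE^{q-1}$, which proves (3).

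By (1), (2) and the continuity of the product, $L_{+}$ is a differential graded submodule complementary to $L_{0}$. Another one is the kernel of a retraction $\pi\colon\dW_{A}\to\dO$ of differential graded modules. It is enough to show that $\pi(L_{+})=0$. If not, let $j$ be the least order of an element of $\pi(L_{+})$. The image $U$ of $\pi(L_{+})$ in $Q_{j}\otimes_{\overline{k}}\bO$ is then a nonzero graded $\bO$-submodule. As $M^{n}=0$, we have $L_{+}^{n}=dL_{+}^{n-1}$. So $U^{n}$ is an $\bA$-module consisting of exact forms.

The pairing of $\bA'$-modules $\bA\times\bO^{n}\to H^{n}(\bO)$ is perfect. Indeed, in local coordinates, the $X^{a}$ and the $\prod_{i}X_{i}^{p-1-a_{i}}dX_{i}$ with $0\leq a_{i}<p$ are dual bases. Hence:
\begin{equation*}
Q_{j}\otimes\bO^{n}\cong\operatorname{Hom}_{\bA'}\bigl(\bA,Q_{j}\otimes H^{n}(\bO)\bigr),
\end{equation*}
and $U^{n}=0$. The exterior product being a perfect pairing too, $U=0$. This contradiction proves (5).
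\end{proof}

\section{Structure in \'etale coordinates}

In this last section, we are given any \'etale morphism $k[X_{1},\ldots,X_{n}]\to A$, and lifts $X_{i}\in R$ of the coordinates. The Frobenius lift is still arbitrary.

For $u\geq1$, consider the forms $X^{a}dX_{I}$ with $\#I=q$ and $0\leq a_{i}<p^{u}$. Let $\mathcal{B}(q,u)$ be the set of those whose weight $b=a+\chi_{I}$ is not divisible by $p$, and for which the first index $i$ with $p\nmid b_{i}$ is not in $I$. For $y=X^{a}dX_{I}$, we write $[y]\coloneqq[X^{a}]\prod_{i\in I}d[X_{i}]$.

\begin{thrm}\label{coordinates}
Every $x\in\hW^{q}_{A}$ can be written uniquely as:
\begin{multline*}
x=\sum_{\#I=q}t(s_{I}dX_{I})+\sum_{u\geq1}\sum_{y\in\mathcal{B}(q,u)}V^{u}\bigl(t(\Phi^{u}s_{u,y})[y]\bigr)\\+d\Bigl(\sum_{u\geq1}\sum_{y\in\mathcal{B}(q-1,u)}V^{u}\bigl(t(\Phi^{u}s_{u,y})[y]\bigr)\Bigr),
\end{multline*}
with $s_{I}\in\hR$ and $s_{u,y}\in\hR^{(u)}$. For small $\eps$:
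\begin{equation*}
\gamma_{\eps}(x)=|s|_{\eps}+O(\eps),\qquad\text{where }|s|_{\eps}\coloneqq\inf\{v_{\eps}(s_{I}),\ u+v_{\eps}(s_{u,y})\}.
\end{equation*}
In particular, $x$ is overconvergent if and only if $|s|_{\eps}>-\infty$ for some $\eps>0$.
\end{thrm}

\begin{proof}
Assume first that $\delta(X_{i})=0$ for all $i$. Then $\Phi(X_{i})=X_{i}^{p}$ and $t(y)=[y]$. By lemma \ref{projective} and Nakayama's lemma, the $X^{a}dX_{I}$ with $0\leq a_{i}<p^{u}$ form a basis of $\dO$ over $R^{(u)\dagger}$. The conditions defining $\mathcal{B}(q,u)$ only involve $I$ and $a$ modulo $p$. So the span $M^{q}$ of $\mathcal{B}(q,u)$ over $R^{(u)\dagger}$ does not depend on $u$.

This $M$ is a Cartier complement. By base change, it is enough to check this for $\mathbb{F}_{p}[X_{1},\ldots,X_{n}]$, one weight $b$ at a time. There, $d$ is multiplication by $\sum b_{i}\,d\log X_{i}$. It vanishes if $p\mid b$. If $p\nmid b_{i}$, the forms without $d\log X_{i}$ are a complement of its kernel.

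In view of theorem \ref{main}, it remains to show that the coordinates $s_{a,I}\in\hR^{(u)}$ of any $\omega\in\hO$ in the above basis satisfy, uniformly in $u\geq0$:
\begin{equation}\label{uniform}
v_{\eps/p^{u}}(\omega)=\min_{a,I}v_{\eps}(s_{a,I})+O(\eps).
\end{equation}
On $\hP$, we have $v_{\eps/p}(Ff)\geq v_{\eps}(f)$ by lemma \ref{projective}. So $v_{\eps/p^{u}}(F^{u}T_{i})\geq-\eps$, and therefore $v_{\eps/p^{u}}(\Phi^{u}s)\geq v_{\eps}(s)$. As $X^{a}dX_{I}$ has a polynomial preimage of total weight at most $Cp^{u}$, we get the lower bound on $v_{\eps/p^{u}}(\omega)$.

Conversely, the coordinate forms of $R^{\dagger}$ over $R'^{\dagger}$ are tame. For each $b\in\mathbb{N}^{r}$, we can thus write in $\hR$:
\begin{equation*}
T^{b}=\sum_{0\leq a_{i}<p}\Phi(f_{a,b})X^{a},\qquad f_{a,b}\in\hP,\quad v_{\eps}(f_{a,b})\geq-\eps|b|/p-C\eps.
\end{equation*}
Applying $F^{w}$ to the coefficients gives the same relations in $\hR^{(w)}$, with the same constants. By $\Lambda$-linearity and continuity, the coordinates of any $f\in\hR^{(w)}$ over $\hR^{(w+1)}$ then have $v_{\eps}\geq v_{\eps/p}(f)-C\eps$. We first take the coordinates of $\omega$ on the $dX_{I}$, which is a tame operation. We then apply the last inequality $u$ times, with parameters $\eps/p^{u-1},\ldots,\eps$. The errors form a geometric series, and \eqref{uniform} follows.

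Now let the Frobenius lift be arbitrary. Denote by $S(s)$ the series of the statement. Let $S_{0}(s)$ be the one attached to a lift with $\delta(X_{i})=0$, which exists by lemma \ref{existence}. We claim that, for small $\eps$:
\begin{equation}\label{perturbation}
\gamma_{\eps}\bigl(S(s)-S_{0}(s)\bigr)\geq|s|_{\eps}+\tfrac12-C\eps.
\end{equation}
For the first sum, this is proposition \ref{lazard} applied to both lifts. For the others, let $f\in\hP$ be a preimage of $s_{u,y}$. Then $t(\Phi^{u}s_{u,y})$ is the image of the value of $f$ at the elements $[T_{i}]^{p^{u}}+F^{u}z_{i}$. Since $\gamma_{\eps/p^{u}}(F^{u}z_{i})\geq\gamma_{\eps}(z_{i})\geq\frac12$, this value differs from the value at the $[T_{i}]^{p^{u}}$ by an element with $\gamma_{\eps/p^{u}}\geq v_{\eps}(f)+\frac12$. The latter value is the same for both lifts. Finally, $[y]$ has a preimage whose total weights are at most $Cp^{u}$, so multiplying by it costs at most $C\eps$. Together with \eqref{gammaV}, this proves \eqref{perturbation}.

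By the first case, $h\coloneqq S_{0}^{-1}(S-S_{0})$ thus raises $|\cdot|_{\eps}$ by at least $\frac14$ for small $\eps$. The group of all families $s$ is complete for $|\cdot|_{0}$, so $1+h$ has the inverse $\sum_{i}(-h)^{i}$. This inverse does not lower $|\cdot|_{\eps}$. Indeed, if $|s|_{\eps}>-\infty$, then $|h^{i}s|_{\eps}$ tends to infinity, and the series can be lifted to $\hP$ term by term. So $1+h$ is a bijection which preserves $|\cdot|_{\eps}$, and $S=S_{0}(1+h)$ has the required properties.
\end{proof}

Let us finally recover $(*)$. Assume that $k$ is a perfect ring of characteristic $p$, Noetherian or not. Then $s\mapsto s\otimes1$ is a bijection $\hR\to\hR^{(u)}$ which preserves every $v_{\eps}$, and:
\begin{equation*}
V^{u}\bigl(t(\Phi^{u}(s\otimes1))[y]\bigr)=t(s)\,V^{u}[y].
\end{equation*}

The set $H(q)$ of \cite{MB} consists of the $dX_{I}$. The elements of level $u$ of $G(q)$ are indexed by triples $(a,I,J)$. Here $a$ is not divisible by $p$ and has $0\leq a_{i}<p^{u}$, the set $J$ is disjoint from the support of $a$, and $\#I+\#J=q$. This support is ordered by the $p$-adic valuation of the $a_{i}$, then by the index, and $I$ is a subset of it which omits its first element. The map $(a,I,J)\mapsto X^{a+p^{u}\chi_{J}}d\log X_{I\cup J}$ is a bijection from these triples onto $\mathcal{B}(q,u)$.

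Expanding the basic Witt differential of index $(a,I,J)$ with the Leibniz rule writes it as an integral combination of the $V^{u}[y]$ of indices $(a,I',J)$, where $I'$ is termwise at least $I$. The coefficient of $I'=I$ is, up to sign, the product of the prime-to-$p$ parts of the $a_{i}$ for $i\in I$. So the two families differ, level by level, by an invertible matrix over $\mathbb{Z}_{(p)}$, which leaves $|s|_{\eps}$ unchanged.

Therefore $(*)$ holds for every \'etale $k[X_{1},\ldots,X_{n}]$-algebra. If $u(e)$ denotes the level of $e$, with $u(e)=0$ on $H(q)$, then for small $\eps$:
\begin{equation*}
\gamma_{\eps}(x)=\inf_{e}\{u(e)+v_{\eps}(s_{e})\}+O(\eps).
\end{equation*}

\end{document}
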